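\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\LARGE\sf Convex position of $n$ random points in a disk:\\[3pt]
a short proof of Marckert's formulae}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Marckert determined the law of the number of vertices of the convex hull of $n$ uniform points in a disk, by means of a recursion on circular segments. We derive his theorem from one first-order expansion, a case of Crofton's boundary formula which we prove in a few lines. The same expansion gives a recursion with a single integral and no singularity.
\end{abstract}

\section{Introduction}

We identify the plane with $\mathbb C$ and write $z=x+iy$. The closed unit disk is $D$, the area of a set $K$ is $|K|$, and $z[n]=(z_1,\dots,z_n)$. Given a finite set $A$ of fixed points, called \emph{pins}, we count the $z_i$ that are vertices of the convex hull of the whole figure:
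\[
N_A(z[n])=\#\big\{i:\ z_i\notin\conv\big(A\cup\{z_j:j\neq i\}\big)\big\}.
\]
For $z_1,\dots,z_n$ independent and uniform in $D$, let $P_D^{n,m}=\mathbb P(N_\varnothing(z[n])=m)$. Then $P_D^n=P_D^{n,n}$ is the probability that the points are in convex position.

Our purpose is to give a short proof of the formulae found by Marckert \cite{Mar} for these numbers. They involve his \emph{bi-pointed segments}. For $\theta\in(0,2\pi]$ put
\[
H_\theta=\{z: x\geq\cos(\theta/2)\},\qquad S_\theta=D\cap H_\theta,\qquad A_\theta=\{e^{-i\theta/2},e^{i\theta/2}\}.
\]
Thus $S_\theta$ is a circular segment of angle $\theta$ and area $(\theta-\sin\theta)/2$, pinned at the ends of its chord. For $z_1,\dots,z_n$ independent and uniform in $S_\theta$, and $n,m\geq0$, let
\[
B_{n,m}(\theta)=\mathbb P\big(N_{A_\theta}(z[n])=m\big),\qquad
L_{n,m}(\theta)=\frac{(\theta-\sin\theta)^n\sin(\theta/2)}{n!}\,B_{n,m}(\theta),
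\]
and write $B_n=B_{n,n}$, $L_n=L_{n,n}$. In particular $B_{0,0}=1$, and $B_{n,0}=0$ for $n\geq1$. Almost surely the pins are vertices and no three points are collinear, so these are the quantities of \cite{Mar}, where the points on the boundary of the hull are counted. The only difference is that we allow $\theta=2\pi$, which is the whole disk with the single pin $-1$. Finally, set
\[
\Delta(\eta,\phi)=\sin\eta+\sin(\phi-\eta)-\sin\phi
=4\sin\frac\eta2\,\sin\frac{\phi-\eta}2\,\sin\frac\phi2 .
\]
Summation indices are non-negative integers, and $0^0=1$.

\begin{theo}[Marckert \cite{Mar}]\label{th}\leavevmode
\begin{itemize}
\item[$(i)$] For $n\geq1$, $\displaystyle P_D^n=\lim_{\theta\uparrow2\pi}B_{n-1}(\theta)$.
\item[$(i')$] For $n\geq2$,
\[
P_D^n=\frac{(n-2)!}{2^{n-2}\pi^{n-1}}\int_0^{2\pi}\sum_{k=0}^{n-2}L_k(\phi)L_{n-2-k}(2\pi-\phi)\,d\phi .
\]
\item[$(ii)$] For $n\geq1$ and $\theta\in(0,2\pi)$,
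\[
\frac{L_n(\theta)}2=\int_0^\theta\frac{\sin^{2n+1}(\theta/2)}{\sin^{2n+1}(\phi/2)}\int_0^\phi\sum_{k=0}^{n-1}L_k(\eta)L_{n-1-k}(\phi-\eta)\,d\eta\,d\phi .
\]
\item[$(iii)$] One has $L_{n,m}=0$ for $m>n$. For $1\leq m\leq n$ and $\theta\in(0,2\pi)$,
\[
\frac{L_{n,m}(\theta)}2=\int_0^\theta\frac{\sin^{2n+1}(\theta/2)}{\sin^{2n+1}(\phi/2)}\int_0^\phi\!\!
\sum_{\substack{n_1+n_2+n_3=n-1\\ m_1+m_2=m-1}}\!\!\!\frac{\Delta(\eta,\phi)^{n_3}}{n_3!}L_{n_1,m_1}(\eta)L_{n_2,m_2}(\phi-\eta)\,d\eta\,d\phi .
\]
\item[$(iii')$] For $n\geq2$ and $1\leq m\leq n$,
\[
P_D^{n,m}=\frac{(n-2)!}{2^{n-2}\pi^{n-1}}\int_0^{2\pi}\sum_{\substack{n_1+n_2=n-2\\ m_1+m_2=m-2}}L_{n_1,m_1}(\phi)L_{n_2,m_2}(2\pi-\phi)\,d\phi .
\]
\item[$(iv)$] For $n,m\geq1$, $\displaystyle P_D^{n,m}=\lim_{\theta\uparrow2\pi}B_{n-1,m-1}(\theta)$.
\end{itemize}
\end{theo}

In the arXiv version of \cite{Mar}, the sum in $(iii')$ runs over $n_1+n_2=n-1$ and $m_1+m_2=m-1$. This is a misprint, since it would give $P_D^{2,2}=2\pi$. The indices above are those that the proof in \cite{Mar} produces, and they agree with $(i')$.

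\medskip
That proof is the only earlier one known to us. It shrinks the domain until the boundary hits a sample point, and does so three times: with concentric circles, with circles through two pins, and with circles tangent at one pin. Each time it describes the conditional law of the remaining points. In the last two cases it also finds the density of the point hit, by a change of variables adapted to the family. A further geometric argument gives the limit in $(i)$.

Here the unit circle is moved to first order only, so that nothing but its normal speed is needed. There is no point hit, and hence no density, Jacobian or conditional law to determine. One formula, Proposition~\ref{crofton}, is applied twice. The speed $1$ gives $(iv)$. The speed $x-\cos(\theta/2)$ gives an identity which is $(iii)$ when $\theta<2\pi$ and $(iii')$ when $\theta=2\pi$. The whole proof is Section~\ref{proof}, and it quotes no result beyond calculus and the theorems of Fubini and of dominated convergence. In Section~\ref{comp}, which is not needed for the theorem, a third speed gives a recursion free of the singular integral in $(iii)$.

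Two geometric ideas are kept from \cite{Mar}: the use of circles through the pins, and the cutting of a segment along an inscribed triangle. Differentiating with respect to the domain, which is the infinitesimal counterpart of shrinking it, is due to Crofton \cite{Cro}; see \cite{Bad,ES} for modern treatments and \cite{KM} for its classical use in the four point problem.

\paragraph{Additional references}
Valtr computed the probability of convex position in a parallelogram \cite{V1} and in a triangle \cite{V2}. The triangle with two pins was solved by B\'ar\'any, Rote, Steiger and Zhang \cite{BRSZ}, and Buchta \cite{Bu} found the law of the number of vertices in that model. Marckert and Morin \cite{MM} give a recursion for the region under a concave function, to which we return in Section~\ref{comp}. For the behaviour of $P_D^n$ as $n\to\infty$, see \cite{Bar,HCS}.

\section{Proof of Theorem \ref{th}}\label{proof}

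Since $N_A(z[n])\leq n$, we have $L_{n,m}=0$ for $m>n$. It follows that $(i)$, $(ii)$ and $(i')$ are the cases $m=n$ of $(iv)$, $(iii)$ and $(iii')$.

We treat all $m$ at once with a variable $u\in[0,1]$. For a compact set $K$ put
\[
V_n(K,A)=\frac{2^n}{n!}\int_{K^n}u^{N_A(z[n])}\,dz_1\cdots dz_n,\qquad V_0=1,
\]
where $dz$ is the area element. An affine bijection $\psi$, applied to both $K$ and $A$, multiplies $V_n$ by $|\det\psi|^n$. By definition,
\begin{equation}\label{gf}
V_n(D,\varnothing)=\frac{(2\pi)^n}{n!}\sum_mP_D^{n,m}u^m,\qquad
M_n(\theta):=V_n(S_\theta,A_\theta)=\frac{(\theta-\sin\theta)^n}{n!}\sum_mB_{n,m}(\theta)u^m .
\end{equation}
A point strictly inside, or strictly outside, the convex hull of finitely many points remains so when all the points move slightly. Therefore:
\begin{itemize}
\item[$(*)$] if no $z_i$ lies on the boundary of $\conv(A\cup\{z_j:j\neq i\})$, then $N_A(z[n])$ is unchanged by small moves of the points and of the pins, even if a pin splits into two.
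\end{itemize}
Boundaries of convex sets have zero area, so $(*)$ applies to almost every $z[n]$.

The next proposition says that differentiating with respect to the domain turns one random point into a pin.

\begin{pro}[Crofton's formula]\label{crofton}
Let $(H,A)$ be $(\mathbb C,\varnothing)$, or $(H_\theta,A_\theta)$ with $\theta\in(0,2\pi]$, and let $K=D\cap H$. For $t$ near $0$, let $D_t=\{\rho e^{i\gamma}:0\leq\rho\leq\rho_t(\gamma)\}$ be a compact set with $\rho_t(\gamma)=1+tq(\gamma)+O(t^2)$ uniformly in $\gamma$, where the \emph{speed} $q$ is continuous. Then, for $n\geq1$,
\[
\frac d{dt}\Big|_{t=0}V_n(D_t\cap H,A)=2u\int_{-\pi}^{\pi}\one_H(e^{i\gamma})\,q(\gamma)\,V_{n-1}\big(K,A\cup\{e^{i\gamma}\}\big)\,d\gamma .
\]
\end{pro}

\begin{proof}
Write $\one_{D_t\cap H}=\one_K+\delta_t$, so that $\int|\delta_t|=O(|t|)$, and expand the product $\prod_i(\one_K+\delta_t)(z_i)$. Since $u^{N_A}$ is bounded and symmetric, the terms with two or more factors $\delta_t$ contribute $O(t^2)$, and the $n$ terms with one such factor contribute equally. In polar coordinates,
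\[
V_n(D_t\cap H,A)-V_n(K,A)=2\int_{-\pi}^{\pi}\int_1^{\rho_t(\gamma)}(\one_H\,g)(\rho e^{i\gamma})\,\rho\,d\rho\,d\gamma+O(t^2),
\]
where
\[
g(w)=\frac{2^{n-1}}{(n-1)!}\int_{K^{n-1}}u^{N_A(z[n-1],w)}\,dz_1\cdots dz_{n-1}.
\]
Let $w\in\partial D\setminus A$. As $w$ is an extreme point of $D$, it lies outside $\conv(A\cup\{z_1,\dots,z_{n-1}\})$ for almost every $z[n-1]\in K^{n-1}$. Hence $g(w)=uV_{n-1}(K,A\cup\{w\})$, and $g$ is continuous at $w$ by $(*)$ and dominated convergence. So is $\one_H$, because $\partial H\cap\partial D=A$. Divide by $t$ and let $t\to0$, using dominated convergence in $\gamma$.
\end{proof}

\subsection{Proof of $(i)$ and $(iv)$}\label{s1}

Take $(H,A)=(\mathbb C,\varnothing)$ and $D_t=(1+t)D$, so that $q=1$ and $V_n(D_t,\varnothing)=(1+t)^{2n}V_n(D,\varnothing)$. By rotation invariance, Proposition~\ref{crofton} reads $2nV_n(D,\varnothing)=4\pi uM_{n-1}(2\pi)$. By \eqref{gf}, this is
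\begin{equation}\label{pin}
\sum_mP_D^{n,m}u^m=\frac{(n-1)!}{(2\pi)^{n-1}}\,uM_{n-1}(2\pi),\qquad\text{that is,}\qquad P_D^{n,m}=B_{n-1,m-1}(2\pi).
\end{equation}
Now $|S_\theta|^nB_{n,m}(\theta)$ is the integral over $D^n$ of the indicator of $\{z[n]\in H_\theta^n,\ N_{A_\theta}(z[n])=m\}$. By $(*)$ and dominated convergence, every $B_{n,m}$ is therefore continuous on $(0,2\pi]$. This gives $(iv)$.\qed

\subsection{Proof of $(ii)$ and $(iii)$}

Fix $n\geq1$ and $\theta\in(0,2\pi]$, and put $c=\cos(\theta/2)$, $s=\sin(\theta/2)$. Add a pin $w=e^{i\gamma}$, where $\gamma=\eta-\theta/2$ and $0<\eta<\theta$. The chords from $w$ to the other pins cut $S_\theta$ into two segments, of angles $\eta$ and $\theta-\eta$, and a triangle, which is flat if $\theta=2\pi$. By subtraction, the triangle has area $\Delta(\eta,\theta)/2$.

Points in the triangle are not counted by $N_{A_\theta\cup\{w\}}$. If $S$ is one of the two segments and $X\subset D$ contains the ends of its chord, then $\conv(X)\cap S=\conv(X\cap S)$, because every line segment from $S$ to $D\setminus S$ meets that chord. So $N_{A_\theta\cup\{w\}}$ is the sum of the counts made in the two segments separately, each with its own two pins. Sorting the points according to the piece in which they lie, we get
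\begin{equation}\label{cut}
V_{n-1}(S_\theta,A_\theta\cup\{w\})=\sum_{n_1+n_2+n_3=n-1}\frac{\Delta(\eta,\theta)^{n_3}}{n_3!}M_{n_1}(\eta)M_{n_2}(\theta-\eta).
\end{equation}

Let $D_t=\{z:|z|^2\leq1+2t(x-c)\}$, the disk with centre $t\in\mathbb R$ whose boundary contains $A_\theta$. From $\rho_t^2=1+2t(\rho_t\cos\gamma-c)$ we read its speed:
\[
q(\gamma)=\cos\gamma-c=2\sin\frac\eta2\,\sin\frac{\theta-\eta}2 .
\]
These two sines turn the factors $M_k$ in \eqref{cut} into $\Lambda_k(\alpha):=\sin(\alpha/2)M_k(\alpha)=\sum_mL_{k,m}(\alpha)u^m$. Proposition~\ref{crofton} thus gives
\begin{equation}\label{key}
\frac d{dt}\Big|_{t=0}V_n(D_t\cap H_\theta,A_\theta)=4uJ_n(\theta),
\end{equation}
where
\[
J_n(\theta)=\int_0^\theta\sum_{n_1+n_2+n_3=n-1}\frac{\Delta(\eta,\theta)^{n_3}}{n_3!}\Lambda_{n_1}(\eta)\Lambda_{n_2}(\theta-\eta)\,d\eta .
\]

Suppose that $\theta<2\pi$. Then $D_t\cap H_\theta$ is a segment with ends $A_\theta$. Its angle $\phi$ is given by $t=c-s\cot(\phi/2)$, and its radius is $s/\sin(\phi/2)$. By scaling,
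\[
V_n(D_t\cap H_\theta,A_\theta)=s^{2n}G(\phi),\qquad\text{where}\quad G(\phi)=\frac{M_n(\phi)}{\sin^{2n}(\phi/2)} .
\]
At $\phi=\theta$ we have $t=0$ and $dt/d\phi=1/(2s)$, so \eqref{key} says that $G'(\theta)=2uJ_n(\theta)/\sin^{2n+1}(\theta/2)$. This derivative is continuous on $(0,2\pi)$ by Section~\ref{s1}. Moreover $G(0+)=0$, since $M_n(\phi)=O(\phi^{3n})$ by \eqref{gf}. Hence
\[
\Lambda_n(\theta)=s^{2n+1}G(\theta)=2u\int_0^\theta\frac{\sin^{2n+1}(\theta/2)}{\sin^{2n+1}(\phi/2)}\,J_n(\phi)\,d\phi ,
\]
and the coefficient of $u^m$ is $(iii)$.\qed

\subsection{Proof of $(i')$ and $(iii')$}

Take $\theta=2\pi$ in \eqref{key}. Now $D_t\cap H_{2\pi}=D_t$ is the image of $D$ under the dilation of ratio $1+t$ about the pin $-1$, so \eqref{key} reads $2nM_n(2\pi)=4uJ_n(2\pi)$. Inserting this into \eqref{pin}, with $n-1$ in place of $n$, we get for $n\geq2$
\[
\sum_mP_D^{n,m}u^m=\frac{(n-2)!}{2^{n-2}\pi^{n-1}}\,u^2J_{n-1}(2\pi).
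\]
Since $\Delta(\eta,2\pi)=0$, only $n_3=0$ contributes to $J_{n-1}(2\pi)$, and the coefficient of $u^m$ is $(iii')$. This completes the proof of Theorem~\ref{th}.\qed

\section{Effective computation of $L_{n,m}$}\label{comp}

The factor $\sin^{-2n-1}(\phi/2)$ makes $(ii)$ and $(iii)$ hard to integrate, as is pointed out in \cite{Mar}. Another choice of speed avoids it.

\begin{pro}\label{rec}
For $n\geq1$ and $\theta\in(0,2\pi]$,
\begin{equation}\label{new}
M_n(\theta)=\frac un\int_0^\theta\kappa(\eta,\theta)\sum_{n_1+n_2+n_3=n-1}\frac{\Delta(\eta,\theta)^{n_3}}{n_3!}M_{n_1}(\eta)M_{n_2}(\theta-\eta)\,d\eta ,
\end{equation}
where $\kappa(\eta,\theta)=1+\cos(2\eta-\theta)-\cos\eta-\cos(\theta-\eta)$.
\end{pro}

\begin{proof}
With $c=\cos(\theta/2)$, the affine map $\psi_t(z)=z+t(x-c)$ fixes the pins, preserves $H_\theta$ and has determinant $1+t$. For $D_t=\psi_t(D)$ we therefore have $V_n(D_t\cap H_\theta,A_\theta)=(1+t)^nM_n(\theta)$. On $\partial D_t$ we have $|z|^2=1+2tx(x-c)+O(t^2)$, so the speed at $\gamma=\eta-\theta/2$ is $\cos\gamma\,(\cos\gamma-c)=\kappa(\eta,\theta)/2$. Apply Proposition~\ref{crofton} and \eqref{cut}.
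\end{proof}

This stretching is the one used by Marckert and Morin \cite[Section 3.1]{MM}, and for $\theta\leq\pi$ the coefficient of $u^n$ in \eqref{new} is a case of their decomposition formula. For $\theta>\pi$, which is needed to reach the disk, the stretched segments are not nested and $\kappa$ changes sign. Proposition~\ref{crofton} allows this.

By induction from $M_0=1$, formula \eqref{new} shows that $M_n(\theta)$ is a polynomial in $u$, $\theta$, $\cos\theta$ and $\sin\theta$, with rational coefficients and of degree at most $n$ in $\theta$. Only the functions $\eta^k\cos j\eta$ and $\eta^k\sin j\eta$ ever have to be integrated. By \eqref{pin}, every $P_D^{n,m}$ is then a polynomial in $1/\pi$ with rational coefficients. For example, with $s=\sin(\theta/2)$,
\[
M_1(\theta)=u(\theta-\sin\theta),\qquad
M_2(\theta)=u\Big(4s^2-\frac43s^4-\theta\sin\theta\Big)+u^2\Big(\frac{\theta^2}2-2s^2-\frac23s^4\Big),
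\]
and $(i')$ returns the classical value $P_D^4=1-35/(12\pi^2)$.

\end{document}
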